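\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}\newcommand{\PP}{{\mathbb P}}
\newcommand{\cM}{{\mathcal M}}\newcommand{\cT}{{\mathcal T}}\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ba}{{\boldsymbol a}}\newcommand{\bb}{{\boldsymbol b}}\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bd}{{\boldsymbol d}}\newcommand{\bk}{{\boldsymbol k}}\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bz}{{\boldsymbol\zeta}}\newcommand{\bC}{{\boldsymbol C}}
\newcommand{\Del}{\Delta}\newcommand{\Gam}{\Gamma}\newcommand{\eps}{\varepsilon}
\newcommand{\Ev}{\operatorname{Ev}}\newcommand{\Log}{\operatorname{Log}}
\newcommand{\lk}{\operatorname{lk}}\newcommand{\QI}{\operatorname{QI}}
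\newcommand{\sign}{\operatorname{sign}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\conv}{\operatorname{conv}}\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Refined descendant invariants and real rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the invariance theorem of Blechman and Shustin for refined descendant counts of rational tropical curves is the tropical limit of an invariance theorem for real algebraic curves. On any toric surface and in any degree, we count oriented real rational curves according to Mikhalkin's quantum index, the descendant conditions being imposed through a Blaschke product. When reducible curves are weighted by linking numbers, the count is invariant, whether or not the constraints are close to the tropical limit. There is one such invariant for each cyclic order of the ends, and their mean is the generating polynomial of the Blechman--Shustin invariants. We also express each Blechman--Shustin invariant as a signed count of irreducible real curves. This answers a question of Blechman and Shustin.
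\end{abstract}

{\it MSC-2020}: 14N10, 14P05, 14T90

\section*{Introduction}

Block and G\"ottsche \cite{BG} deformed the multiplicity of a plane tropical curve into a function of a parameter $y$, and Itenberg and Mikhalkin \cite{IM} proved that the resulting count does not depend on the point constraints. G\"ottsche and Schroeter \cite{GS} treated rational curves with marked trivalent vertices. Blechman and Shustin \cite[Theorem 2.1]{BS} proved the invariance for marked vertices of all valencies, and so refined the stationary descendant invariants of Markwig and Rau \cite{MR}. Related counts arise from quantum theta functions \cite{Ma}. Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU} identified the Blechman--Shustin invariants with series of logarithmic Gromov--Witten invariants. For trivalent marked vertices there are extensions to positive genus \cite{ScS,SS,Me}.

For curves constrained at the toric boundary, refined invariance holds before any tropicalization. Mikhalkin \cite{Mi} attached a quantum index to oriented real curves. He proved that the signed number of rational curves of given quantum index through fixed boundary points is invariant, and that these numbers are the coefficients of the numerator of a refined tropical invariant. The theory has been extended by Blomme \cite{Bl1,Bl2} and by Itenberg and Shustin \cite{IS1,IS2,IS3}; these works do not impose descendant conditions. Blechman and Shustin asked, in the introduction to \cite{BS}, whether their invariants have an interpretation of this kind. To our knowledge the question has remained open.

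{\bf The main result} of this paper, Theorem \ref{t1} in Section \ref{sec-inv}, extends the Blechman--Shustin theorem from tropical curves to real algebraic curves, for all degrees and all stationary descendants. We consider real rational curves $f$ that meet the toric boundary at $N$ real points $t_j$. In one half of the curve we mark $n$ points $p_i$, and we take a Blaschke product $B$ on this half with zeros of orders $d_i$ at the $p_i$. The constraints are
$$\Log f(p_i)=x_i\in\R^2,\qquad B(t_j)=\zeta_j\in S^1 .$$
We prove that the signed count $W_y$ of such curves, refined by the quantum index and completed by linking terms, depends on generic constraints only through the cyclic order $\tau$ of the $\zeta_j$. For each $\tau$ it equals a tropical count with new multiplicities of the marked vertices, and
$$\frac1{(N-1)!}\sum_\tau W_y(\Del,\bd,\tau)=\sum_{\bk}D_y(\Del,\bk)\prod_{i=1}^nd_i^{\,k_i+1},$$
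where $D_y(\Del,\bk)$ is the Blechman--Shustin invariant with its denominator cleared. The proof does not use their theorem, which becomes a corollary.

The linking terms vanish near the tropical limit, but cannot be omitted in general (Section \ref{sec-ex}). Theorem \ref{t2} gives a version without them: for suitable $d_i$, a single invariant $D_y(\Del,\bk)$ counts irreducible curves of a special kind. This holds near the tropical limit in every degree, and for all generic constraints in primitive indecomposable degrees. After an arbitrarily small twist of the point conditions, it holds for all generic constraints in every degree.

Several ingredients are borrowed. Weighting collections of discs by trees of linking numbers is due to Iacovino \cite{Ia} and Welschinger \cite{We}. The two cyclic orders at a trivalent vertex produce the Block--G\"ottsche numerator as in \cite{Mi}. Trading $\psi$-classes for orders of ramification is modelled on the ELSV formula \cite{ELSV}. The choice of the $d_i$ in Theorem \ref{t2} is a device familiar from transportation polytopes (cf.\ \cite{Po}), and the twist uses non-integral degrees as in \cite{LP}.

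We treat only genus zero and real boundary points. Our signs are signs of Jacobians, and we do not express them through the nodes of the curves.

\section{Marked real rational curves}

We fix a sequence $\Del=(\ba_1,\dots,\ba_N)$ of nonzero vectors in $\Z^2$ that span $\R^2$ and have sum zero, and a sequence $\bd=(d_1,\dots,d_n)$ of positive integers, $n\ge1$. A {\it type} is a pair $(I,J)$, where $\emptyset\ne I\subset\{1,\dots,n\}$, $J\subset\{1,\dots,N\}$, $\sum_{j\in J}\ba_j=0$, and $|I|=1$ if $J=\emptyset$. The {\it full type} is the one with $|I|=n$ and $|J|=N$.

For vectors $\bb_1,\dots,\bb_m$ with sum zero, put
$$\Lambda(\bb_1,\dots,\bb_m)=\frac12\sum_{r<s}\bb_r\wedge\bb_s ,$$
where $\wedge$ is the determinant. This is the signed area of the closed broken line with these edges, so it depends only on their cyclic order. If $\bb=\bb_1+\dots+\bb_r$, then
\begin{equation}\label{e-add}
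\Lambda(\bb_1,\dots,\bb_m)=\Lambda(\bb_1,\dots,\bb_r,-\bb)+\Lambda(\bb,\bb_{r+1},\dots,\bb_m).
\end{equation}

\subsection{Rational tropical curves}

Let $J\ne\emptyset$. A {\it tree} of type $(I,J)$ is a finite tree $\Gam$ with ends (unbounded edges) labeled by $J$, distinct marked vertices $p_i$, $i\in I$, and unmarked vertices of valency $\ge3$. For an oriented edge $e$, let $\ba_e$ be the sum of the $\ba_j$ over the ends lying ahead of $e$. Lengths $\ell_e\ge0$ of the bounded edges define, up to translation, a tropical curve $h:\Gam\to\R^2$ that takes $e$ to a segment with vector $\ell_e\ba_e$. We obtain a linear map
$$A_\Gam:\ell\mapsto(h(p_i))_{i\in I}\in(\R^2)^I/\R^2 .$$
The target has a canonical orientation and volume form.

The components of the complement of the marked vertices are called {\it pieces}. A tree is {\it separated} if each piece has at most one end. It is {\it regular} if each piece has exactly one end, and each unmarked vertex $V$ is trivalent with $\mu_V=|\ba_{e_1}\wedge\ba_{e_2}|\ne0$. Here $e_0,e_1,e_2$ are the edges leaving $V$, and $e_0$ leads to the end of the piece. Numbering $e_1,e_2$ amounts to choosing a cyclic order $(e_0,e_1,e_2)$ at $V$.

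\begin{lemma}\label{l-trop}
For a separated tree, $A_\Gam$ is surjective if and only if $\Gam$ is regular. In that case, if the lengths are arranged in the pairs $(\ell_{e_2},\ell_{e_1})$, then $A_\Gam$ is an isomorphism with determinant $\prod_V\ba_{e_1}\wedge\ba_{e_2}$.
\end{lemma}

{\bf Proof.} If the piece $K$ is adjacent to $r_K$ marked vertices, then $\sum_K(r_K-1)=|I|-1$. A piece without ends has at most $2r_K-3$ edges. A piece with one end has at most $2r_K-2$ bounded edges, with equality exactly when it is trivalent. Hence surjectivity forces all pieces to be trivalent with one end. Assume this, and let $|I|>1$. Removing an unmarked vertex adjacent to an end leaves two trees $\Gam_1,\Gam_2$ of the same kind, in which $e_1,e_2$ are ends. The map $A_\Gam$ is block triangular, with diagonal blocks $A_{\Gam_1}$, $A_{\Gam_2}$ and $(\ell_{e_2},\ell_{e_1})\mapsto\ell_{e_2}\ba_{e_2}-\ell_{e_1}\ba_{e_1}$. Induction gives the determinant, and the lemma follows.
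\proofend

A configuration $\bx=(x_1,\dots,x_n)$ of distinct points is {\it tropically generic} if the following holds for every separated tree of every type $(I,J)$: whenever $h(p_i)=x_i$ for all $i\in I$, the tree is regular, all lengths are positive, and $h(\Gam)$ contains no $x_l$ with $l\notin I$. By Lemma \ref{l-trop}, this fails only inside a finite union of hyperplanes. Let $\cT(\bx)$ be the finite set of regular tropical curves of full type through such an $\bx$. Each has $n-1$ unmarked vertices. If $p_i$ has valency $k_i+2$, then $k_i\ge0$, and counting the pieces gives
\begin{equation}\label{e-k}
\sum_{i=1}^n(k_i+1)=N-1 .
\end{equation}
We write $\cT_\bk(\bx)$ for the subset with given $\bk=(k_1,\dots,k_n)$.

\subsection{Real curves, signs and linking numbers}\label{sec-real}

Let $\HH$ be the upper half-plane. A {\it marked curve} $C$ of type $(I,J)$ consists of distinct points $p_i\in\HH$, $i\in I$, distinct points $t_j\in\R\PP^1$, $j\in J$, called ends, and maps
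$$f(z)=c\prod_{j\in J}(z-t_j)^{-\ba_j}\in(\C^*)^2,\qquad
B(z)=\beta\prod_{i\in I}\Big(\frac{z-p_i}{z-\overline p_i}\Big)^{d_i}.$$
Here $c\in(\R^*)^2$, $|\beta|=1$, and a factor with $t_j=\infty$ is omitted. We take these data modulo $PSL_2(\R)$ and modulo sign changes of the two coordinates of $f$. Thus $f$ is an oriented real rational curve in a toric surface, and it is determined by
$$u=\Log f=\mathrm{const}-\sum_j\ba_j\log|z-t_j| .$$
The same definition applies to any family of nonzero vectors with sum zero in place of $(\ba_j)_{j\in J}$. If $J=\emptyset$, then $u$ is constant and we call $C$ {\it vertical}. A vertical curve has $d_i$ automorphisms, and other curves have only the trivial one.

The {\it quantum index} of $C$ is $\QI(C)=\pi^{-2}\int_\HH u^*(\text{area form})$. By \cite{Mi},
\begin{equation}\label{e-qi}
\QI(C)=\Lambda(\text{the vectors $\ba_j$ in the cyclic order of the points $t_j$}).
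\end{equation}
Indeed, put one end at $\infty$. For $t_j<t_l$, the form $d\log|z-t_j|\wedge d\log|z-t_l|$ equals $d\arg(z-t_j)\wedge d\arg(z-t_l)$, and its integral is the area $\pi^2/2$ of a triangle.

We call $\zeta_j=B(t_j)\in S^1$ the {\it phases} of $C$. The curves of type $(I,J)$ with distinct phases form a manifold $\cM_{I,J}$ of dimension $2|I|+|J|$, with an evaluation map
$$\Ev:\cM_{I,J}\to(\R^2)^I\times(S^1)^J,\qquad C\mapsto\big((u(p_i))_i,(B(t_j))_j\big).$$
By a {\it fiber} we mean the set of curves with given phases.

We orient the fibers as follows. The group $\Aff=\{z\mapsto X+Yz,\ Y>0\}$ is oriented by $(X,Y)$. Orient $M_I=\HH^I/\Aff$ as a quotient; this is the complex orientation of any of the slices $\{p_i=\sqrt{-1}\}$. Along $\R\PP^1$ the function $\arg B$ has positive derivative, so a real point is locally determined by the value of $B$ at it. Follow one real point $s$ with $B(s)$ fixed, and place it at $\infty$. The points $p_i$ and one value $u(p_i)$ then identify the fiber locally with $M_I\times\R^2$. The resulting orientation does not depend on $s$, because $s$ can be moved continuously around the circle. At a regular point of $\Ev$, we let $\sign(C)$ be the sign of the Jacobian of $(u(p_i))_{i\in I}$ on the fiber. Vertical curves have sign $+1$.

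Let $C_1,C_2$ be curves with no phase in common. The closed one-manifold
$$Z=\{(s_1,s_2)\in\R\PP^1\times\R\PP^1\ :\ B_1(s_1)=B_2(s_2)\}$$
is oriented by the common argument $\phi$ of $B_1(s_1)$ and $B_2(s_2)$. Put $\delta=u_2(s_2)-u_1(s_1)$. A zero of $\delta$ on $Z$ is called a {\it crossing}. If there is none, $\delta/|\delta|$ is a continuous map $Z\to S^1$, with value $\pm\ba_j/|\ba_j|$ where $s_1$ or $s_2$ equals $t_j$. Its degree is the {\it linking number} $\lk(C_1,C_2)$. It is symmetric in $C_1,C_2$ and locally constant.

\subsection{Moduli spaces and their boundary}\label{sec-mod}

Let $J\ne\emptyset$. We use the standard compactification of the space of marked discs $(\overline\HH,(p_i),(t_j))$ by stable discs. It is a compact manifold with corners, whose boundary faces correspond to boundary nodes (see \cite[Section 2]{PST}). Sphere components appear only when the hyperbolic distance between two points $p_i$ tends to zero. Since $|du|\le\sum_j|\ba_j|/\operatorname{Im}z$, this cannot happen while the points $u(p_i)$ stay apart. Hence all our limits are trees of discs. The dual tree $\Gam$ of such a limit has a cyclic order at each vertex. A vertex is marked if its component carries at least one $p_i$.

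We recall the charts near such a limit. Choose an end as the root. On each component $V$ take a coordinate $z_V\in\overline\HH$ equal to $\infty$ at the special point leading to the root. Normalize it by putting some $p_i$ at $\sqrt{-1}$, or, if $V$ is unmarked, by fixing two real special points. If the edge $e$ leads away from the root, from the point $s_e$ of $V$ to $V'$, the node is smoothed by
$$z_V=s_e+\rho_ez_{V'},\qquad\rho_e=\exp(-\ell_e)\ge0 .$$
The $\rho_e$, the positions of the remaining special points, and $\beta$ are local coordinates for discs equipped with $B$. Other choices multiply the $\rho_e$ by smooth positive functions.

Let $z$ be a point of $V$ other than a node or an end, and let $w$ be one of the points $t_l,p_i,\overline p_i$ other than the root. The paths from the root to $z$ and to $w$ have a common part. The difference $z-w$ is the product of the $\rho_e$ over this part, times the same difference taken in the coordinate of its last vertex. Substituting this into the formulas for $u$ and $B$, we get
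\begin{equation}\label{e-chart}
u=u_0+\sum_{e\in[\mathrm{root},V]}\ell_e\ba_e+R_V(z_V),
\end{equation}
where $u_0\in\R^2$ does not depend on $V$. Both $R_V$ and $B$ are smooth in $z_V$ and in the local coordinates, up to $\rho=0$. At $\rho=0$ the same substitution gives:
\begin{itemize}
\item $R_V=\mathrm{const}-\sum_e\ba_e\log|z_V-s_e|$, the sum being over the finite real special points of $V$;
\item $B$ is a Blaschke product on $V$ with the prescribed zeros on $V$, and so is constant if $V$ is unmarked;
\item the values of $B$ on the two branches of a node $e$ agree, and so do the values of $\xi\circ R$ for every linear functional $\xi$ with $\xi(\ba_e)=0$.
\end{itemize}

The necks are controlled by the maximum principle. Let $U$ be a part of the disc cut out by disjoint semicircles with real non-special endpoints. Then
\begin{equation}\label{e-conv}
u(U)\subset\conv u(\text{cuts}),\qquad\text{resp.}\qquad u(U)\subset\conv u(\text{cuts})+\R_{\ge0}\ba_j ,
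\end{equation}
if $U$ contains no end, resp.\ only the end $t_j$. Indeed, $\xi\circ u$ is subharmonic on the double of $U$ for all $\xi$, resp.\ for all $\xi$ with $\xi(\ba_j)\le0$. Likewise, if $U$ contains no $p_i$ and $B$ is close to one constant on the cuts, then it is close to that constant on $U$.

\begin{lemma}\label{l-lim}
Suppose that $C^\nu\in\cM_{I,J}$, that $\Ev(C^\nu)$ tends to a point with distinct $x_i$ and distinct $\zeta_j$, and that the discs converge to a stable disc with tree $\Gam$. Then $\Gam$ is separated, and on each marked vertex the pair $(u,B)$ converges to a marked curve. For each piece $K$ one of the following holds.
\begin{enumerate}
\item[(i)] $K$ has no end. Then $\ba_e=0$ on $K$, and the adjacent curves have the same value of $(u,B)$ at their nodes in $K$.
\item[(ii)] $K$ has the end $j$. Then $\ba_e$ is a positive multiple of $\ba_j$ for each edge of $K$ oriented towards the end. The adjacent curves have ends of phase $\zeta_j$ at their nodes in $K$, and $\ba_j\wedge u$ has the same value at these ends.
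\end{enumerate}
\end{lemma}

{\bf Proof.} The limit of $B$ is constant on each piece, so $\Gam$ is separated. Convergence on the marked vertices follows from (\ref{e-chart}), since the $u(p_i)$ converge. Cut out the region $U$ corresponding to $K$ by fixed small semicircles on the adjacent marked components. The map $u$ is uniformly bounded on the cuts.

In case (i), $u$ is uniformly bounded on $U$ by (\ref{e-conv}). Hence $\ba_e=0$ for the edges of $K$ at marked vertices, and by balancing for all its edges. The values at the nodes then agree by the properties of $R_V$ and $B$ listed above.

In case (ii), the same argument shows that all $\ba_e$ lie in $\R_{\ge0}\ba_j$ and that the values of $\ba_j\wedge u$ agree. Suppose that some $\ba_e$ vanishes. Then this happens for an edge at a marked vertex. Go from there towards the end until an edge with nonzero vector first joins the path, and then go back along that edge to a marked vertex. Along this path $\sum\ell_e\ba_e$ is unbounded. By (\ref{e-chart}), this contradicts the boundedness of the $u(p_i)$.
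\proofend

Two curves are {\it tied} if they have a crossing, or if they have a pair of ends related as in (ii). A limit with one marked vertex is a smooth disc. A limit with at least three marked vertices has at least two different tied pairs. A limit with two marked vertices $C_1,C_2$ is of one of two kinds:
\begin{itemize}
\item {\it nodal}: $C_1$ and $C_2$ are joined at a crossing;
\item {\it flat}: $C_1$ and $C_2$ are attached to an unmarked trivalent component carrying an end $t_j$.
\end{itemize}

\begin{lemma}\label{l-bd}
Adding the nodal and flat limits turns $\cM_{I,J}$ into a manifold with boundary $\widehat\cM_{I,J}$. The map $\Ev$ is smooth on it, and the phases are part of local coordinates on the boundary. Moreover:
\begin{enumerate}
\item[(1)] Orient the space of triples $(C_1,C_2,(s_1,s_2)\in Z)$ with given types and phases by the two fibers and $\phi$. The corresponding nodal face of the fiber is $\delta^{-1}(0)/(\Aut C_1\times\Aut C_2)$, and its boundary orientation is that of the zero set of $\delta$.
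\item[(2)] The flat faces of a fiber come in pairs. The faces of a pair parameterize the same $(C_1,C_2)$ and have opposite orientations.
\item[(3)] Near a boundary point $(C_1,C_2)$ we have $\QI(C)=\QI(C_1)+\QI(C_2)$. If $C'$ has no common phase and no crossing with $C_1$ or $C_2$, then $\lk(C,C'')=\lk(C_1,C')+\lk(C_2,C')$ for all $C$ near this boundary point and all $C''$ near $C'$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Let $z_1,z_2$ be the normalized coordinates on the two marked components, and write $z_1=X+Yz_2$. Since $\arg B$ has positive derivative, we may replace $\beta$ and the positions of the ends by the phases. The remaining coordinates lie in
$$M_{I_1}\times M_{I_2}\times\{(X,Y)\}\times\R^2 ,$$
and they are positively oriented by the definition of the orientation of $M_I$.

(1) Take the root on $C_1$. Then $X$ is the position of the node and $Y=\rho$. As $\ba_e=0$, formula (\ref{e-chart}) shows that $\Ev$ is smooth up to $Y=0$. The boundary of $\{Y\ge0\}$ is oriented by $X$, that is, by $\phi$. On the other hand, the equation $\delta=0$ just eliminates the translations of $u_2$. Using $s_2$ to orient the fiber of $C_2$, we find the same orientation on $\delta^{-1}(0)$. All factors except $\phi$ have even dimension, so their order plays no role.

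(2) Take $t_j$ as the root. The two cyclic orders at the unmarked vertex give the charts $z=\rho_1z_1=\pm1+\rho_2z_2$. Thus $X=\pm\exp\ell_1$, $Y=\exp(\ell_1-\ell_2)$, and
\begin{equation}\label{e-or}
dX\wedge dY=XY\,d\ell_2\wedge d\ell_1 .
\end{equation}
The new ends of $C_1,C_2$ have vectors $w_1\bv,w_2\bv$, with $\bv$ primitive and $w_1,w_2$ positive integers. Put $\kappa=w_1\ell_1-w_2\ell_2$ and $\eps=\exp(-\ell_1/w_2)$. Then $\rho_1=\eps^{w_2}$ and $\rho_2=\eps^{w_1}\exp(\kappa/w_2)$, and the sums in (\ref{e-chart}) for the two components differ by $\kappa\bv$. So we can add the face $\eps=0$, and $\Ev$ is smooth up to it. On this face $C_1$ and $C_2$ are the same functions of the coordinates in both charts, while the sign of (\ref{e-or}) differs.

(3) The first claim follows from (\ref{e-add}) and (\ref{e-qi}). For the second, cut out the neck region $U$ of $C$ by small semicircles around the nodes of $C_1,C_2$. For points of $C$ outside $U$, the map $\delta/|\delta|$ converges uniformly to the corresponding map for $C_1$ or $C_2$. On $U$ the function $B$ is almost constant. By (\ref{e-conv}), the map $u$ on $U$ is either almost constant, or large with direction close to that of $\ba_j$. So the rest of $Z$ consists of a bounded number of arcs, on each of which $\delta\ne0$ and $\delta/|\delta|$ is almost constant. The same holds for the omitted arcs of $C_1,C_2$. Hence the two integers differ by less than one.
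\proofend

A {\it constraint} is a pair $(\bx,\bz)\in(\R^2)^n\times(S^1)^N$ with distinct $x_i$ and distinct $\zeta_j$. A curve {\it matches} it if $u(p_i)=x_i$ for its marked points and each of its ends labeled $j$ has phase $\zeta_j$. We label the new ends in Lemma \ref{l-lim}(ii) by $j$ as well.

Consider collections of marked curves with disjoint sets $I$, whose ends are labeled and are directed by partial sums of $\Del$. Such collections, together with a constraint that they match, form finitely many manifolds of dimension $2n+N$. A crossing adds one parameter and two equations, and a tie of the other kind adds one equation. These equations are independent, for one tie and also for ties in two different pairs, because each curve can be translated separately along with its points $x_i$. Let $\Sigma_r$, $r=1,2$, be the set of constraints matched by a collection with at least $r$ tied pairs. We conclude that $\Sigma_r$ is covered by smooth images of manifolds of dimension $2n+N-r$.

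A constraint is {\it generic} if it lies outside $\Sigma_1$ and gives a regular value of $\Ev$ for every type. Almost all constraints are generic, by Sard's theorem. By Lemma \ref{l-lim}, a generic constraint is matched by finitely many curves of each type.

\section{Refined count of marked real rational curves}

\subsection{Refined multiplicities}

{\it (1) Real curves.} A {\it multicurve} is an unordered collection $\bC=\{C_1,\dots,C_r\}$ of marked curves of types $(I_s,J_s)$, such that $\{1,\dots,n\}$ and $\{1,\dots,N\}$ are the disjoint unions of the $I_s$ and of the $J_s$. It is {\it irreducible} if $r=1$. Put $\sign(\bC)=\prod_s\sign(C_s)$ and
$$\wt_y(\bC)=\prod_{s=1}^r\frac{y^{\QI(C_s)}}{|\Aut C_s|}\cdot\sum_T\prod_{\{s,s'\}\in T}\big(-\lk(C_s,C_{s'})\big),$$
where $T$ runs over the trees with vertex set $\{1,\dots,r\}$. An irreducible curve has weight $y^{\QI(C)}$. For a generic constraint, define
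$$W_y(\Del,\bd;\bx,\bz)=\sum_{\bC\ \text{matching}\ (\bx,\bz)}\sign(\bC)\wt_y(\bC).$$

{\it (2) Tropical curves.} Let $\Gam\in\cT(\bx)$, and let $\Omega_i$ be the set of cyclic orders of the edges leaving $p_i$. For $\omega\in\Omega_i$, let $\Lambda(\omega)$ be the value of $\Lambda$ on their vectors. Put
$$M_y(\Gam)=\prod_{V\ \text{unmarked}}(y^{\mu_V/2}-y^{-\mu_V/2}),$$
\begin{equation}\label{e-D}
D_y(\Del,\bk)=\sum_{\Gam\in\cT_\bk(\bx)}M_y(\Gam)\prod_{i=1}^n\frac1{(k_i+1)!}\sum_{\omega\in\Omega_i}y^{\Lambda(\omega)} .
\end{equation}
In \cite{BS}, a marked vertex of valency $m\ge3$ has multiplicity $\frac{m!}6(y^{1/2}+y^{-1/2})^{2-m}\sum_\omega y^{\Lambda(\omega)}$. For this closed form see \cite[Section 1.2]{KSU}, where the proof is credited to Blomme, and cf.\ \cite[Section 2.5]{BS}. Hence
$$D_y(\Del,\bk)=|G|\,(y^{1/2}-y^{-1/2})^{n-1}\Big(\frac{y^{1/2}+y^{-1/2}}2\Big)^{N-1-n}NRD_y(\Del,\overline n).$$
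Here $NRD_y$ is the normalized invariant of \cite{BS}, $n_k=\#\{i:k_i=k\}$, and $G$ is the group of permutations of the ends that preserve their vectors.

Now let the phases $\zeta_j$ be in a cyclic order $\tau$. Give each edge of $\Gam$ the phase of the end of its piece. The edges at $p_i$ receive distinct phases. For $\omega\in\Omega_i$, visit these phases counterclockwise in the order $\omega$ and return to the first one. Let $c_\tau(\omega)\in\{1,\dots,k_i+1\}$ be the number of turns made. Define
\begin{equation}\label{e-theta}
\theta^\tau_y(\Gam,p_i)=\sum_{\omega\in\Omega_i}\binom{d_i+k_i+1-c_\tau(\omega)}{k_i+1}\,y^{\Lambda(\omega)} .
\end{equation}

\subsection{Invariance of the refined count}\label{sec-inv}

\begin{theorem}\label{t1}
For any $\Del$, any $\bd$, and any cyclic order $\tau$ of $\{1,\dots,N\}$, the following holds.
\begin{enumerate}
\item[(1)] The count $W_y(\Del,\bd;\bx,\bz)$ has the same value $W_y(\Del,\bd,\tau)$ for all generic constraints whose phases are in the cyclic order $\tau$.
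\item[(2)] For every tropically generic $\bx$,
\begin{equation}\label{e-main}
W_y(\Del,\bd,\tau)=\sum_{\Gam\in\cT(\bx)}M_y(\Gam)\prod_{i=1}^n\theta^\tau_y(\Gam,p_i).
\end{equation}
In particular, the right-hand side does not depend on $\bx$.
\item[(3)] The invariant $W_y(\Del,\bd,\tau)$ is a polynomial in $\bd$ of degree at most $N-1$. Its homogeneous part of degree $N-1$ and its mean over all $\tau$ are both equal to
$$\sum_\bk D_y(\Del,\bk)\prod_{i=1}^nd_i^{\,k_i+1},$$
where $\bk$ runs over the solutions of (\ref{e-k}).
\end{enumerate}
\end{theorem}

Comparing coefficients in (3) shows that (\ref{e-D}) does not depend on $\bx$, which is \cite[Theorem 2.1]{BS}. We prove Theorem \ref{t1} in Sections \ref{sec-walls} and \ref{sec-limit}.

To isolate one invariant, fix $\bk$ satisfying (\ref{e-k}) and take
\begin{equation}\label{e-d}
d_i=n(k_i+1)+1,\qquad\text{so that}\qquad\sum_id_i=nN .
\end{equation}
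Let all phases differ from $1$. We call an irreducible curve {\it evenly spaced} if each of the $N$ arcs between consecutive ends contains exactly $n$ points of $B^{-1}(1)$. Let $E_\sigma$ be the signed number of evenly spaced curves that match a given generic constraint and whose ends lie on $\R\PP^1$ in the cyclic order $\sigma$. By (\ref{e-qi}), they all have the same quantum index $\Lambda(\sigma)$.

We call $\sigma$ {\it tame} if no vertex of the closed broken line formed by the $\ba_j$ in the order $\sigma$ lies on an edge other than the two incident to it. Convex orders are tame. If the $\ba_j$ are primitive and no proper nonempty subfamily has sum zero, all orders are tame.

A sequence of generic constraints $(\bx^\nu,\bz^\nu)$ {\it tends to the tropical limit} $(\bx,\bz)$ if $\bx^\nu/L_\nu\to\bx$ for some $L_\nu\to\infty$ and $\bz^\nu\to\bz$, where $(\bx,\bz)$ is a constraint with $\bx$ tropically generic. Such sequences exist, since generic constraints are dense.

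\begin{theorem}\label{t2}
Let $\bd$ be given by (\ref{e-d}), and let all phases differ from $1$.
\begin{enumerate}
\item[(1)] For all but finitely many terms of a sequence tending to a tropical limit,
\begin{equation}\label{e-even}
\sum_\sigma E_\sigma\,y^{\Lambda(\sigma)}=D_y(\Del,\bk)\prod_{i=1}^n(k_i+1)!\ .
\end{equation}
\item[(2)] If $\sigma$ is tame, $E_\sigma$ does not depend on the generic constraint. If all orders are tame, (\ref{e-even}) holds for every generic constraint.
\item[(3)] Let $\Del$ be arbitrary, and let $\Del'=(\ba'_j)$ be a generic sequence of real vectors with sum zero, sufficiently close to $\Del$. In the point conditions and in the signs, replace $u$ by
$$u'(z)=u(z)-\sum_j(\ba'_j-\ba_j)\log\Big(|z-t_j|\cdot\Big|\frac{dB}{dz}(t_j)\Big|^{1/2}\Big),$$
computed in any coordinate in which all $t_j$ are finite. Then every $E_\sigma$ is independent of the generic constraint, and (\ref{e-even}) holds.
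\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec-even}.

\begin{remark}
{\rm By \cite[Theorem A]{KSU}, with $y=\exp(\sqrt{-1}\,\hbar)$ one has
$$D_y(\Del,\bk)=(\sqrt{-1}\,\hbar)^{n-1}\sum_{g\ge0}\hbar^{2g}\int(-1)^g\lambda_g\prod_i\psi_i^{k_i}\operatorname{ev}_i^*(\mathrm{pt}),$$
where the integral is over the virtual class of genus $g$ logarithmic stable maps of degree $\Del$ with labeled ends. So Theorem \ref{t1}(3) is a formula of ELSV type. The mean number of real rational curves computes these Hodge integrals with the insertions $d_i\operatorname{ev}_i^*(\mathrm{pt})/(1-d_i\psi_i)$.}
\end{remark}

\subsection{Proof of the invariance: Nodal and flat walls}\label{sec-walls}

We prove Theorem \ref{t1}(1). The constraints with given $\tau$ form a connected manifold. Join two generic ones by a smooth path $(\bx(\lambda),\bz(\lambda))$, $0\le\lambda\le1$. For each collection $\pi=\{(I_s,J_s)\}$ of types of a multicurve, put $\widehat\cM_\pi=\prod_s\widehat\cM_{I_s,J_s}$, where the factor of a vertical curve is $\R^2$. After a perturbation fixing the endpoints, the path avoids $\Sigma_2$ and is transverse to $\Ev$ on each $\widehat\cM_\pi$ and on its boundary faces. The corners of $\widehat\cM_\pi$ are mapped to $\Sigma_2$, so we may discard them.

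Let $\cY_\pi$ be the space of pairs $(\lambda,\bC)$ with $\bC\in\widehat\cM_\pi$ of phases $\bz(\lambda)$. Orient it by $\lambda$ followed by the fibers. Let $S_\pi\subset\cY_\pi$ be the zero set of
$$F=\big(u(p_i)-x_i(\lambda)\big)_{i=1}^n:\cY_\pi\to\R^{2n}.$$
It is an oriented one-manifold with boundary, and it is compact by Lemma \ref{l-lim}. We have $\partial\cY_\pi=\{\lambda=1\}-\{\lambda=0\}-\cY'_\pi$, where $\cY'_\pi$ is the union of the boundaries of the fibers, oriented by $\lambda$ followed by the boundary orientation. For $P\in S_\pi\cap\cY'_\pi$, let $\eta(P)$ be the sign of the Jacobian of $F|_{\cY'_\pi}$ at $P$.

The function $\wt_y$ is locally constant on $S_\pi$ away from the points where two components have a crossing. Near a point $P$ it has a constant value $\wt_y(P)$, by Lemma \ref{l-bd}(3) and because the path avoids $\Sigma_2$. By Lemma \ref{l-bd}(1), each crossing gives a nodal boundary point of some $S_{\pi'}$, where $\pi'$ is obtained by merging two types. (Two vertical curves never cross.) So there are finitely many crossings. Summing over $\partial S_\pi$ and over $\pi$, we get
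\begin{equation}\label{e-jump}
W_y\big|_{\lambda=1}-W_y\big|_{\lambda=0}=\sum_P\eta(P)\wt_y(P)+\sum\big(\text{jumps of $\wt_y$ along the $S_\pi$}\big).
\end{equation}
The flat points $P$ cancel in pairs by Lemma \ref{l-bd}(2) and (3).

Consider a point of $S_\pi$ at which $C_1$ and $C_2$ cross. They may have several crossings there, but no other pair has one. The jump of $\lk(C_1,C_2)$ is the sum, over these crossings, of the signs of the Jacobian of $\delta$ with respect to the parameter on $S_\pi$ and $\phi$. Each such sign is that of the Jacobian of $(F,\delta)$ with respect to $(\lambda,\bC,\phi)$. Solving $\delta=0$ first, we see from Lemma \ref{l-bd}(1) that this Jacobian is nonzero and has sign $\eta(P)$, where $P$ is the corresponding nodal point.

The weight $\wt_y(\bC)$ is an affine function of $\lk(C_1,C_2)$. The coefficient comes from the trees $T$ that contain the edge $\{1,2\}$. Contracting this edge gives a tree on the components of the multicurves near $P$. Conversely, each edge at the merged vertex can be reattached to $1$ or to $2$, which corresponds to the sum $\lk(C_1,C_s)+\lk(C_2,C_s)$. By Lemma \ref{l-bd}(3), the coefficient is therefore
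$$-\frac{\wt_y(P)}{|\Aut C_1|\cdot|\Aut C_2|}.$$
Each nodal point $P$ comes from exactly $|\Aut C_1|\cdot|\Aut C_2|$ crossings. So the jumps add up to $-\sum\eta(P)\wt_y(P)$, the sum being over the nodal points, and (\ref{e-jump}) vanishes.
\proofend

\subsection{Proof of the tropical formula}\label{sec-limit}

Let $\Gam$ be a regular tropical curve whose edges carry phases $\zeta_e$ as above. A {\it lift} of $\Gam$ consists of
\begin{itemize}
\item a cyclic order $(e_0,e_1,e_2)$ at each unmarked vertex;
\item for each marked vertex $p_i$, points $s_e\in S^1$ with $s_e^{d_i}=\zeta_e$, one for each edge $e$ at $p_i$, taken up to a common $d_i$-th root of unity.
\end{itemize}
A lift is the same as a stable disc with tree $\Gam$, equipped with a limit function $B$ having the given phases. Indeed, the component of $p_i$ can be identified with the unit disc so that $B=z^{d_i}$. A lift defines cyclic orders at all vertices, and hence a cyclic order of the ends.

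\begin{proposition}\label{p-lim}
Let $(\bx^\nu,\bz^\nu)$ tend to the tropical limit $(\bx,\bz)$, and let $\nu$ be large.
\begin{enumerate}
\item[(1)] For each type with $J\ne\emptyset$, the curves matching $(\bx^\nu,\bz^\nu)$ are in bijection with the lifts of the regular tropical curves of this type through $\bx$. Each curve converges to its lift as $\nu\to\infty$, and its sign is $\prod_V\sign(\ba_{e_1}\wedge\ba_{e_2})$.
\item[(2)] Any two components of a multicurve matching $(\bx^\nu,\bz^\nu)$ have linking number zero.
\end{enumerate}
\end{proposition}

{\bf Proof.} (1) Take a sequence of matching curves, and pass to a subsequence in which the discs and the functions $B$ converge. The limit tree $\Gam$ is separated, since $B$ is constant on its pieces. By (\ref{e-chart}), different points $p_i$ lie on different components, and
$$(x_i^\nu)_{i\in I}=A_\Gam\ell^\nu+O(1)\quad\text{in}\ (\R^2)^I/\R^2 .$$
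The image of the closed orthant under $A_\Gam$ is closed, so it contains $(x_i)_{i\in I}$. Hence $\Gam$ is regular, and $\ell^\nu/L_\nu$ tends to the positive lengths of a tropical curve through $\bx$. The limit is a lift of this curve.

Conversely, fix a lift. On its stratum the phases determine the points $s_e$ locally and smoothly, so the phases and the $\rho_e$ are local coordinates near the lift. By (\ref{e-chart}), the matching condition reads
$$\ell=A_\Gam^{-1}\big((x^\nu_i)_{i\in I}-R(\exp(-\ell),\bz^\nu)\big),$$
with $R$ smooth up to $\rho=0$. Fix $L$ large. For large $\nu$, the right-hand side is a contraction of the set $\{\ell_e\ge L\ \text{for all}\ e\}$ into itself. So there is exactly one solution near the lift, and its Jacobian matrix in the coordinates $\ell$ tends to $A_\Gam$.

By Lemma \ref{l-trop}, it remains to show that, for large lengths, the pairs $(\ell_{e_2},\ell_{e_1})$ are positively oriented coordinates on the fiber modulo translations. This statement does not depend on the chart. We use induction on $|I|$, the case $|I|=1$ being trivial. Take as the root an end adjacent to an unmarked vertex, with edges $e_1,e_2$ leading to subtrees $\Gam_1,\Gam_2$. The domain of the coordinates is connected, so we may check the statement near a point where $\rho_{e_1}=\rho_{e_2}=0$ and the other $\rho_e$ are positive. At such a point the other lengths are positively oriented coordinates on $M_{I_1}\times M_{I_2}$, by induction. The computation (\ref{e-or}) did not involve the vectors $\ba_e$. With $X>0$, it shows that $(\ell_{e_2},\ell_{e_1})$ completes them to positively oriented coordinates.

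(2) Let $C,C'$ have types $(I,J),(I',J')$. Choose small disjoint arcs around the $\zeta_j$. Let $\alpha$ and $\alpha'$ be the unions of those with $j\in J$ and $j\in J'$. By (1), (\ref{e-chart}) and (\ref{e-conv}), the curve $C$ has the following two properties, and so has $C'$.
\begin{itemize}
\item The image of $u/L_\nu$ lies in an arbitrarily small neighborhood of $h(\Gam)$, or of the point $x_i$ if $C$ is vertical. So it stays at a positive distance from the $x_l$ with $l\notin I$.
\item Over $S^1\setminus\alpha$, exactly $d_i$ branches of $B^{-1}$ lie on the component of $p_i$, away from its nodes and ends. On them $u/L_\nu\to x_i$ uniformly.
\end{itemize}
Hence the increment of $\arg\delta$ along the part of $Z$ over $S^1\setminus\alpha'$ equals
$$\sum_{l\in I'}d_l\int_{B^{-1}(S^1\setminus\alpha')}d\arg\big(L_\nu x_l-u(s)\big)+o(1).$$
Since $\alpha'\subset S^1\setminus\alpha$, extending the integrals to all of $\R\PP^1$ changes them by $o(1)$. The extended integrals vanish, because the direction of $L_\nu x_l-u$ is continuous on the closed disc. So the increment over $S^1\setminus\alpha'$ is $o(1)$. By symmetry, so is the increment over $S^1\setminus\alpha$. These two sets cover $S^1$, and the increment over their intersection is $o(1)$ by the second property. Thus the integer $\lk(C,C')$ tends to zero.
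\proofend

{\bf Proof of Theorem \ref{t1}(2),(3).} By part (1), we may compute $W_y$ near the tropical limit. There only irreducible curves contribute, one for each lift of each $\Gam\in\cT(\bx)$. By (\ref{e-add}) and (\ref{e-qi}), the quantum index is the sum of the values of $\Lambda$ at the vertices. So the sum over the lifts of $\Gam$ is a product over its vertices.

The two cyclic orders at an unmarked vertex $V$ give $y^{\mu_V/2}-y^{-\mu_V/2}$. At $p_i$, fix $\omega\in\Omega_i$. A choice of the points $s_e$ in the order $\omega$ is determined by the $k_i+2$ increments of $d_i\arg s$ between consecutive points. Each increment is the counterclockwise angle between the two phases plus $2\pi$ times a nonnegative integer, and these integers add up to $d_i-c_\tau(\omega)$. The number of choices is the binomial coefficient in (\ref{e-theta}). This proves (\ref{e-main}).

Since $c_\tau(\omega)\le k_i+1$, this coefficient is given for all $d_i\ge1$ by a polynomial with leading term $d_i^{k_i+1}/(k_i+1)!$. Together with (\ref{e-k}), this gives the degree and the top homogeneous part.

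Averaging (\ref{e-main}) over $\tau$ amounts to integrating it over $\bz\in(S^1)^N$. The factor of $p_i$ depends only on the ratios of the phases of the adjacent pieces. The incidence graph of the pieces and the marked vertices is a tree, so these ratios are uniformly distributed and independent for different $i$. There are $d_i^{k_i+1}$ choices of the $s_e$, and a random choice for random phases has a uniformly distributed cyclic order. So the mean of $\theta^\tau_y(\Gam,p_i)$ is $d_i^{k_i+1}\sum_\omega y^{\Lambda(\omega)}/(k_i+1)!$, as required.
\proofend

\subsection{Counting irreducible curves}\label{sec-even}

{\bf Proof of Theorem \ref{t2}.} (1) Let $\Gam\in\cT(\bx)$ have marked vertices of valencies $m_i$, and choose cyclic orders at all its vertices. We claim that exactly one lift with these orders gives evenly spaced curves if $m_i=k_i+2$ for all $i$, and that none does otherwise. Formula (\ref{e-even}) then follows from Proposition \ref{p-lim}(1) by summing over the cyclic orders.

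Embed $\Gam$ in a disc according to the chosen orders, with its ends going to the boundary. The complement has $N$ regions, one for each arc between consecutive ends. Let $H$ be the bipartite graph that joins $p_i$ to a region once for each corner of that region at $p_i$. It has $n+N$ vertices and $\sum m_i=n+N-1$ edges. A cycle of $H$ would give a simple closed curve that meets $\Gam$ only at marked vertices and encloses an edge of $\Gam$. The piece containing that edge would have no end. So $H$ is a tree.

A lift assigns to each corner at $p_i$ the number of $d_i$-th roots of unity on the corresponding arc between the points $s_e$. These numbers have sum $d_i$ at $p_i$. The nearby curves are evenly spaced exactly when the numbers have sum $n$ at each region. In that case $d_i\le nm_i$, so $m_i\ge k_i+2$, and equality holds for all $i$ by (\ref{e-k}).

Conversely, let $m_i=k_i+2$. As $H$ is a tree and $\sum d_i=nN$, the conditions on the sums have a unique solution. To find its value on an edge of $H$, delete that edge, and let $I'$ be the set of marked vertices in the part containing its region. This part has $1+\sum_{l\in I'}(k_l+1)$ regions, so the value is
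$$n\Big(1+\sum_{l\in I'}(k_l+1)\Big)-\sum_{l\in I'}d_l=n-|I'|\ge1 .$$
Each gap between consecutive $d_i$-th roots of unity contains exactly one $d_i$-th root of $\zeta_e$. So these positive numbers determine exactly one lift with the chosen orders.

(2) Join the given constraint to one near a tropical limit by a path as in Section \ref{sec-walls}, along which no phase equals $1$. Being evenly spaced with order $\sigma$ is then a locally constant condition. We check that such curves have no nodal or flat limit.
\begin{itemize}
\item Near a nodal limit with a vertical component, one arc between consecutive ends contains at least $d_i>n$ points of $B^{-1}(1)$.
\item In any other nodal limit, two non-adjacent vertices of the broken line of $\sigma$ coincide.
\item In a flat limit with the end $j$, a vertex of the broken line not incident to the edge $\ba_j$ lies in the interior of that edge, by Lemma \ref{l-lim}(ii).
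\end{itemize}
So these curves form a compact oriented cobordism, and $E_\sigma$ takes the same value at both ends of the path. We may use the same $\bx$ in the tropical limit for all constraints, and by the claim in (1) the value there does not depend on $\bz$.

(3) A change of coordinate $g\in PSL_2(\R)$ multiplies all the expressions under the logarithms by $|dg/dz|^{1/2}$. As $\sum_j(\ba'_j-\ba_j)=0$, the map $u'$ is well defined. It has the form $\mathrm{const}-\sum_j\ba'_j\log|z-t_j|$. Thus we are counting marked curves for $\Del'$, described by $u'$ in place of $f$, and genericity of the constraint refers to $\Del'$.

Lemmas \ref{l-trop} and \ref{l-lim}, the dimension count for $\Sigma_r$, Proposition \ref{p-lim}(1) and the two arguments above do not use the integrality of the vectors. For generic $\Del'$ all orders are tame. Hence each $E_\sigma$ is invariant, and it can be computed from the tropical curves of degree $\Del'$. In the sum (\ref{e-even}), where $\Lambda$ still refers to $\Del$, an unmarked vertex now contributes
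$$\sign(\ba'_{e_1}\wedge\ba'_{e_2})\big(y^{\ba_{e_1}\wedge\ba_{e_2}/2}-y^{-\ba_{e_1}\wedge\ba_{e_2}/2}\big).$$
So trees that are not regular for $\Del$ contribute zero. Fix $\bx$ tropically generic for $\Del$. For each of the finitely many trees regular for $\Del$, the vector $A_\Gam^{-1}\bx$ does not lie on the boundary of the positive orthant. Small changes of $\Del$ and $\bx$ therefore affect neither its membership in the orthant nor the signs of the $\ba_{e_1}\wedge\ba_{e_2}$. We obtain the same sum as in (1).
\proofend

\section{Examples}\label{sec-ex}

{\it (1) The linking terms are necessary.} Consider lines in the plane, so that $N=3$ and $\ba_1\wedge\ba_2=1$. Take $\bd=(1,1)$ and $\tau=(1,2,3)$. There is one tropical line through two generic points, and (\ref{e-main}) gives $W_y=y^{1/2}-y^{-1/2}$.

There are two reducible multicurves. Each consists of a vertical curve at one of the points and the unique line with one marked point over the other point $x_i$. This line has $B=z$ and $t_j=\zeta_j$ in the unit disc, sign $+1$, and quantum index $1/2$. Its amoeba is $x_i+\mathcal A$, where $\mathcal A$ depends only on $\bz$ and contains $0$ in its interior. The linking number is $1$ if the point of the vertical curve lies in this amoeba, and $0$ otherwise. By Theorem \ref{t1}, the irreducible curves therefore contribute
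$$(1+r)\,y^{1/2}-y^{-1/2},$$
where $r$ is the number of vectors $\pm(x_2-x_1)$ lying in $\mathcal A$. We have $r=0$ near the tropical limit and $r=2$ when $x_1$ is close to $x_2$. So the count of irreducible curves alone is not invariant.

\medskip

{\it (2) The invariants depend on $\tau$.} Let $\Del=((1,0),(0,1),(-1,0),(0,-1))$ and $n=2$. Put $\epsilon_{jkl}=1$ if $\zeta_j,\zeta_k,\zeta_l$ are in counterclockwise order, and $\epsilon_{jkl}=-1$ otherwise. For a trivalent marked vertex whose edges have determinant $\pm1$, formula (\ref{e-theta}) becomes
$$\theta_y^\tau=\frac{d_i^2}2(y^{1/2}+y^{-1/2})+\epsilon_{jkl}\,\frac{d_i}2(y^{1/2}-y^{-1/2}),$$
where $\zeta_j,\zeta_k,\zeta_l$ are the phases of its edges, the edges being listed counterclockwise. A bivalent marked vertex gives $d_i$.

Let $x_2-x_1=(X,Y)$ with $X>Y>0$. Then $\cT(\bx)$ consists of one curve with $\bk=(1,0)$, which has the sign $\epsilon_{234}$, and one with $\bk=(0,1)$, which has the sign $\epsilon_{124}$. Hence
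$$W_y(\Del,\bd,\tau)=\frac{d_1d_2}2\Big((d_1+d_2)(y-y^{-1})+(\epsilon_{234}+\epsilon_{124})(y-2+y^{-1})\Big).$$
For $Y>X>0$ the two signs are $\epsilon_{134}$ and $\epsilon_{123}$. The invariance is thus the cocycle identity $\epsilon_{234}-\epsilon_{134}+\epsilon_{124}-\epsilon_{123}=0$. The cubic part of $W_y$ consists of the Blechman--Shustin invariants. The quadratic part depends on $\tau$, and it is invariant only after curves with different $\bk$ are added together.

\end{document}
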